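# Gluon radiation off hard quarks among overlapping scattering centres: width expansion

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the $\mathbf k_\perp$-differential gluon radiation spectrum, to all orders in opacity, to scattering centres that have a finite longitudinal range, overlap, and exchange any number of gluons with the projectile. We order the diagrams by their width $K$, the largest number of centres with which an interaction is in progress at the same time. All diagrams up to a given width are summed by a closed set of evolution equations. Width one is colour trivial and reduces to the BDMPS-Zakharov spectrum for instantaneous two-gluon exchange. We prove that the error at width $K$ is at most $\eta^K/K!$ times a polynomial in $K$ and in the opacity. Here $\eta$ is of the order of the screening length over the mean free path and need not be small. A bound of this type also holds for the two-particle spectrum at finite energy fraction and finite $N_c$. For a Gaussian medium with exponential correlations, the *relative* error of the gluon yield off an incoming quark is bounded uniformly in the medium length and the gluon energy.

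## I. INTRODUCTION

A hard parton that crosses the matter formed in a heavy ion collision scatters many times and radiates gluons as a result. The standard description of this radiation is due to Baier, Dokshitzer, Mueller, Peigné and Schiff (BDMPS) [2] and to Zakharov [3]. It builds on the Gyulassy-Wang (GW) model [1] of static, screened colour charges. Wiedemann [4] showed that the $\mathbf k_\perp$-differential soft-gluon spectrum is colour trivial, with colour factor $C_A^N$ at order $N$ in opacity, and summed all orders into a path integral. Gyulassy, Levai and Vitev [5] obtained the opacity series independently.

Many restrictions of these calculations have since been lifted. The all-order spectrum can now be evaluated for realistic potentials [6–8]. It has been extended to finite energy fraction $x$ [9] and to full colour [10]. Leitão, Milhano and Soto-Ontoso [11] have recently combined all three improvements in a numerical solution.

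These works share one assumption: every scattering centre acts at a single instant. This requires the range $1/\mu$ of a centre to be much shorter than both the mean free path $\lambda$ and the gluon formation time. For the customary values $\mu\simeq0.5$ GeV and $\lambda\simeq1$ fm, however, $1/\mu\lambda\simeq0.4$.

Much less is known without this assumption. Finite-range corrections have been studied at first order in opacity [12]. The $\mathbf k_\perp$-integrated rate has been calculated for a chain of constant-field $SU(2)$ domains [13]. Partons can be evolved numerically in sampled fields [14], and the $O(g)$ correction to the thermal collision kernel is known [15]. To our knowledge, there is no expansion for overlapping centres that holds to all orders in opacity and has a controlled error. We construct one here.

Our method has antecedents in other fields. The evolution equations are a shot-noise version of the hierarchy of Tanimura and Kubo [16], and their lowest level is of the Foldy and Bourret type [17]. We use the standard Fock representation of a Poisson field [18]. Truncations and particle-number estimates in Fock space are familiar in the study of random media [19]. For open systems in Gaussian baths, convergence results and error bounds are given in [20]. The radiation problem requires in addition that we treat non-Gaussian centres and singular, non-Hermitian emission vertices without losing a factor exponential in the opacity.

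Section II sets up the model. Section III introduces the width expansion and relates it to Ref. [4]. The main result, the error bound (4.6), is derived in Section IV. Section V gives the relative bound (5.2) on the yield, and Section VI treats finite $x$.

## II. THE FORMALISM

We denote the longitudinal position of the projectile by $t\in[0,T]$ and write $\int_{\mathbf q}=\int d^2q/(2\pi)^2$. Colour traces are normalized to ${\rm tr}\,1=1$.

### A. Medium average

The GW field is
$$
A(t,\mathbf x)=\sum_i v_{\xi_i}(t,\mathbf x),\qquad v_\xi(t,\mathbf x)=\varphi(\mathbf x-\mathbf s,t-z)\,c^aT^a .\tag{2.1}
$$
The centres $\xi=(z,\mathbf s,c)$ are Poisson distributed with measure
$$
d\xi=dz\,d\nu_z,\qquad d\nu_z=n(z)\,d^2s\,dP(c).
$$
The density profile $n(z)$ is arbitrary. The colour distribution $P$ is $SU(N_c)$ invariant, with $\langle c^ac^b\rangle=\delta^{ab}$ and $\|c^aT^a\|\le\bar c$ in the adjoint representation. The potential $\varphi$ is real and azimuthally symmetric. Its transverse Fourier transform $\varphi(\mathbf q,\tau)$ vanishes above a kinematic limit $|\mathbf q|=\Lambda$.

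We measure the strength of a centre by
$$
g(t,z)=2\Big[C_A\,n(z)\!\int_{\mathbf q}\varphi(\mathbf q,t-z)^2\Big]^{1/2},\qquad
u(t,z)=2\bar c\int_{\mathbf q}|\varphi(\mathbf q,t-z)| .\tag{2.2}
$$
With $G(t,z)=\int_0^tg\,dt'$ and $\tilde G(t,z)=\int_t^Tg\,dt'$, we define three numbers, which we assume to be finite:
$$
\chi=\frac12\int dz\,G(T,z)^2,\qquad \eta=\sup_t\int dz\,G\tilde G,\qquad \vartheta=\sup_z\int_0^Tdt\,u .\tag{2.3}
$$
They measure the opacity, the overlap, and the largest eikonal phase of one centre. For Yukawa centres in a uniform slab of length $L$, Appendix C gives
$$
\chi\le2.5\,L/\lambda,\qquad \eta\le4.2/(\mu\lambda),\tag{2.4}
$$
and $\vartheta$ grows only logarithmically with $\Lambda$.

Keeping only two gluon exchanges per centre defines the *Born model*, in which $A$ is Gaussian. All results below hold for it as well, with $u$ and $\vartheta$ set to zero.

### B. Radiation amplitude

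Until Section VI we work to leading order in $x$, as in Ref. [4]. The gluon has energy $\omega$ and an effective mass $m>0$. We define
$$
e_{\mathbf k}=\frac{\mathbf k^2+m^2}{2\omega},\qquad \boldsymbol\psi(\mathbf k)=\frac{\mathbf k}{\mathbf k^2+m^2},
$$
and regard $e$ and $\boldsymbol\psi$ as functions of the transverse momentum operator $\mathbf p$.

In the Furry amplitude of Ref. [4], the quark Green's functions combine into an adjoint Wilson line $W$. Up to a colour rotation that cancels in the cross section, the amplitude is
$$
\mathcal M(t)=-i\int^tds\,G_{(g)}(t,s)\,\frac{\mathbf p}{2\omega}\,W^\dagger(t,s),
$$
where $G_{(g)}$ propagates with $e+A$. The kernel $\mathcal M(t;\mathbf x,\mathbf y)$ refers to a gluon at $\mathbf x$ and a quark at $\mathbf y$. Differentiation gives $i\partial_t\mathcal M=e\mathcal M+[A,\mathcal M]+e\boldsymbol\psi$.

Outside the medium, $\mathcal M$ is the sum of the bound field $-\boldsymbol\psi$ and a free wave. The radiated part $\mathcal A=\mathcal M+\boldsymbol\psi$ therefore obeys
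$$
i\partial_t\mathcal A=e\mathcal A+[A,\mathcal A-\boldsymbol\psi],\qquad
\mathcal A(0)=\boldsymbol\psi_0\equiv\boldsymbol\psi-\frac{\mathbf p}{\mathbf p^2+m^2+Q^2}.\tag{2.5}
$$
The choice $Q=0$ describes a free incoming quark. For $Q>0$, the quark is produced at $t=0$ and its hard radiation extends up to $|\mathbf k|\sim Q$. With $\mathcal A(\mathbf k)=\int d^2x\,e^{-i\mathbf k\cdot\mathbf x}\mathcal A(T;\mathbf x,\mathbf 0)$, the spectrum is
$$
\omega\frac{dI}{d\omega\,d^2k}=\frac{\alpha_sC_F}{\pi^2}\,S(\mathbf k),\qquad
S(\mathbf k)=\big\langle{\rm tr}\,\mathcal A(\mathbf k)\cdot\mathcal A(\mathbf k)^\dagger\big\rangle .\tag{2.6}
$$

To obtain a linear problem, we distribute the quark position with a square-integrable weight $\beta(\mathbf y)$. We set $\Phi=\mathcal A\beta$, $\bar\Phi=\beta\mathcal A^\dagger$ and $\rho=\mathcal A\beta\cdot\mathcal A^\dagger$. Since $[A,\beta]=0$,
$$
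\begin{aligned}
i\partial_t\Phi&=e\Phi+[A,\Phi]-[A,\boldsymbol\psi]\beta,\\
i\partial_t\bar\Phi&=-\bar\Phi e+[A,\bar\Phi]-\beta[A,\boldsymbol\psi],\\
i\partial_t\rho&=[e,\rho]+[A,\rho]-[A,\boldsymbol\psi]\cdot\bar\Phi-\Phi\cdot[A,\boldsymbol\psi].
\end{aligned}\tag{2.7}
$$
For $R=(\beta,\Phi,\bar\Phi,\rho)$, these equations take the form
$$
i\partial_tR=\Big(H_0+\sum_iw_{\xi_i}(t)\Big)R ,\tag{2.8}
$$
where $w_\xi$ collects the terms linear in $v_\xi$.

## III. WIDTH EXPANSION

### A. Classification of diagrams

We expand the solution of (2.8) in time-ordered products of $w$. By the moment formula for Poisson processes [21], the average of such a product is a sum over all partitions of its vertices into groups. Each group belongs to one centre, which is integrated with $d\xi$. Groups with a single vertex vanish because $\langle c^a\rangle=0$. The number of groups is the order in opacity.

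We call a centre *open* between its first and its last vertex. The *width* of a diagram is the largest number of centres that are open at the same time. We denote by $S_K$ the sum of all contributions to $S$ of width at most $K$. For $K\ge1$, it contains all orders in opacity and is exact up to order $K$.

Let $\Psi_n(t;\xi_1,\dots,\xi_n)$ be the sum of these diagrams up to time $t$, with exactly the centres $\xi_1,\dots,\xi_n$ open. The next vertex can belong to a centre that stays open, open a new centre, or close one. Hence, for $0\le n\le K$,
$$
i\partial_t\Psi_n=\Big(H_0+\sum_{i=1}^nw_{\xi_i}\Big)\Psi_n+\sum_{i=1}^nw_{\xi_i}\Psi_{n-1}^{(i)}+\int d\xi\,w_\xi\,\Psi_{n+1}(\xi_1,\dots,\xi_n,\xi).\tag{3.1}
$$
Here $\Psi_{K+1}=0$, and the superscript $(i)$ means that $\xi_i$ is omitted. Initially $\Psi_0=R(0)$ and all other components vanish. The spectrum $S_K$ is read off from the $\rho$ component of $\Psi_0(T)$. In the Born model, the sum inside the bracket is absent.

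We use the Fock norm
$$
\|\Psi\|^2=\sum_n\frac1{n!}\int d\xi_1\cdots d\xi_n\,\|\Psi_n\|^2.
$$
If $w_\xi$ is Hermitian, opening and closing are adjoint operations in this norm. *Truncation in the width therefore keeps the evolution of $\Psi$ under elastic rescattering unitary.* This property underlies our bounds. A truncation in opacity does not have it.

### B. Colour triviality at width one

Consider a diagram of width one, and suppose that all components of $R$ are multiples of the unit colour matrix when a centre opens. The $p$ vertices of this centre produce $(c^aT^a)^p$, whether they act from the left or from the right. By Schur's lemma, the colour average of this matrix is again a multiple of unity. By induction, the colour factor of the diagram is
$$
\prod_{i=1}^N\big\langle{\rm tr}\,(c^aT^a)^{p_i}\big\rangle .\tag{3.2}
$$
At width one the problem is thus abelian, for any range and strength of the centres. For $p_i=2$, Eq. (3.2) is the factor $C_A^N$ of Ref. [4].

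We write out the scalar equations for the Born model, with the quark at $\mathbf y=\mathbf 0$. Let $\langle\mathcal A(t;\mathbf k)\rangle=\mathbf F_{\mathbf k}(t)$ and define
$$
\mathbf H=\mathbf F-\boldsymbol\psi,\qquad \boldsymbol\Delta=\boldsymbol\psi(\mathbf k+\mathbf q)-\boldsymbol\psi(\mathbf k),
$$
$$
\Gamma(t,s;\mathbf q)=C_A\int dz\,n(z)\,\varphi(\mathbf q,t-z)\,\varphi(\mathbf q,s-z).
$$
Integrating (3.1) for $\Psi_1$ and inserting the result into the equation for $\Psi_0$ gives
$$
\partial_t\mathbf F_{\mathbf k}=-ie_{\mathbf k}\mathbf F_{\mathbf k}-\int_0^t\!ds\!\int_{\mathbf q}\Gamma\,\big(e^{-ie_{\mathbf k}\tau}+e^{-ie_{\mathbf k+\mathbf q}\tau}\big)\big(\mathbf H_{\mathbf k}-\mathbf H_{\mathbf k+\mathbf q}\big),\tag{3.3}
$$
$$
\begin{aligned}
\partial_tS_1(\mathbf k)=-2\,{\rm Re}\int_0^t\!ds\!\int_{\mathbf q}\Gamma\,\Big\{&e^{-i(e_{\mathbf k+\mathbf q}-e_{\mathbf k})\tau}\Big[S_1(\mathbf k)-S_1(\mathbf k+\mathbf q)+\boldsymbol\Delta\cdot(\mathbf F_{\mathbf k+\mathbf q}+\mathbf F^*_{\mathbf k})\Big]\\
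&+e^{-ie_{\mathbf k}\tau}\,\boldsymbol\Delta\cdot(\mathbf H_{\mathbf k+\mathbf q}-\mathbf H_{\mathbf k})\Big\}.
\end{aligned}\tag{3.4}
$$
Here $\tau=t-s$, and $\mathbf F$, $\mathbf H$ and $S_1$ are taken at time $s$ under the integrals. The initial values are $\mathbf F=\boldsymbol\psi_0$ and $S_1=\boldsymbol\psi_0^2$. For $Q=0$, the first order of (3.4) is the Gunion-Bertsch spectrum [22], with the potential evaluated at the longitudinal momentum transfer $e_{\mathbf k}$.

### C. Instantaneous limit

For instantaneous centres, $\Gamma\to C_An(t)|a_0(\mathbf q)|^2\delta(t-s)$ with $a_0=\int d\tau\,\varphi$. Define
$$
(\mathcal Cf)_{\mathbf k}=C_An\int_{\mathbf q}|a_0|^2\,(f_{\mathbf k}-f_{\mathbf k+\mathbf q}),\qquad
\Sigma=S_1-2\boldsymbol\psi\cdot{\rm Re}\,\mathbf H-\boldsymbol\psi^2 .
$$
Equations (3.3) and (3.4) become
$$
\partial_t\mathbf H=-(ie+\mathcal C)\mathbf H-\frac{i\mathbf k}{2\omega},\qquad
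\partial_t\Sigma=-\mathcal C\Sigma-\frac{\mathbf k}{\omega}\cdot{\rm Im}\,\mathbf H .
$$
In configuration space $\mathcal C=\frac12n\sigma(\mathbf r)$, where $\sigma$ is the dipole cross section. The propagator $\mathcal K$ of the first equation is therefore Zakharov's path integral. For $Q\to\infty$, both $\mathbf H$ and $\Sigma$ start from zero, so that
$$
\Sigma(T)=\frac1{4\omega^2}\,2\,{\rm Re}\int_0^Td\bar t\int_0^{\bar t}dt\;e^{-\int_{\bar t}^T\mathcal C}\;\mathbf k\cdot\mathcal K(\bar t,t)\,\mathbf k .\tag{3.5}
$$
The remaining terms of $S_1$, namely $2\boldsymbol\psi\cdot{\rm Re}\,\mathbf H$ and $\boldsymbol\psi^2$, equal the same integrand integrated with adiabatic damping over $t<T<\bar t$ and $T<t<\bar t$. For $m\to0$ we thus recover Eq. (6.1) of Ref. [4], divided by $N_c$ because we average over the quark colour. For $Q=0$, emission at $t<0$ is included and its Eq. (4.15) follows.

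### D. The first correction from overlap

Width two contains a new colour structure. It is simplest to display for $\omega\to\infty$, where $\langle\mathcal A-\boldsymbol\psi\rangle$ is multiplied by the averaged adjoint dipole $\mathcal W(r)$. We take the Born model with Yukawa centres, $\Lambda\to\infty$ and $\mu L\gg1$. The correlator is then
$$
\Gamma_r(\tau)=\frac{\mu}{2\lambda}\,e^{-\mu\sqrt{\tau^2+r^2}} .
$$

Two gluon lines that cross on the closed colour loop carry $C_A^2/2$ in place of $C_A^2$. At second order in the density, only this deficit survives in $\ln\mathcal W$ [23]. A line with both ends on one parton has weight $-\Gamma_0$, and an exchanged line has weight $\Gamma_r$. For lines of durations $\tau_1,\tau_2>0$, the measure of crossed configurations per unit length is:

- $2\min(\tau_1,\tau_2)$ if neither line is exchanged;
- $4\tau_1$ if only the second is exchanged;
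- $2\max(\tau_1,\tau_2)$ if both are exchanged.

Hence $-\ln\mathcal W/L=U_1+U_2+O(n^3)$, with the usual $U_1=[1-\mu r\,{\rm K}_1(\mu r)]/\lambda$ and
$$
U_2=\int_0^\infty\! d\tau_1d\tau_2\,\big[\min(\tau_1,\tau_2)\,\Gamma_0\Gamma_0-2\tau_1\Gamma_0\Gamma_r+\max(\tau_1,\tau_2)\,\Gamma_r\Gamma_r\big].\tag{3.6}
$$
In each product, the first factor has argument $\tau_1$ and the second $\tau_2$. For large $r$, $U_2\to1/(8\mu\lambda^2)$. For small $r$, we insert $\Gamma_0-\Gamma_r\simeq\Gamma_0\,\mu r^2/2\tau$ and find
$$
U_1+U_2\simeq\frac{\mu^2r^2}{4\lambda}\Big[\ln\frac4{\mu^2r^2}+1-2\gamma_E-\frac{1-\ln2}{\mu\lambda}\Big].\tag{3.7}
$$
Overlap thus enters at relative order $1/\mu\lambda$ and lowers the Coulomb logarithm. Since crossed lines have width two, the first correction in $1/\mu\lambda$ requires $K=2$.

## IV. AN ERROR BOUND FOR ARBITRARY OPACITY

### A. Norms and convergence

We use the Hilbert-Schmidt norm for $\Phi$, $\bar\Phi$ and $\rho$. For $0<\varepsilon\le1$ we set
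$$
\|R\|^2=\|\beta\|_2^2+\frac{\varepsilon^2}{c_1^2}\big(\|\Phi\|^2+\|\bar\Phi\|^2\big)+\frac{\varepsilon^4}{c_1^2c_2^2}\|\rho\|^2,\tag{4.1}
$$
where
$$
c_1^2=\frac{m^2}{\pi}\int_0^\infty r\,dr\,{\rm K}_1(mr)^2\min\Big(1,\frac{\Lambda^2r^2}4\Big),\qquad c_2=\frac1{\sqrt2\,m}.
$$
For $\Lambda\gg m$, $c_1^2\simeq\pi^{-1}\ln(\Lambda/m)$.

We write $w_\xi=V_\xi+\varepsilon B_\xi$. The Hermitian part $V_\xi=[v_\xi,\,\cdot\,]$ describes rescattering, and $B_\xi$ contains the emission vertices $[v_\xi,\boldsymbol\psi]$. Appendix B shows that each of $O=V,B,B^\dagger$ satisfies
$$
\int d\nu_z\,\|O_\xi(t)R\|^2\le g(t,z)^2\,\|R\|^2,\qquad \|O_\xi(t)\|\le u(t,z).\tag{4.2}
$$
The second inequality is not needed in the Born model.

At fixed positions $z_i$, opening or closing a centre is therefore a map of norm at most $2g$. Every other vertex has norm at most $2u$. The norms of all diagrams thus sum to at most $\exp(4\chi e^{2\vartheta})$.

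For centres confined to a finite volume, the expansion of (2.8) may be averaged term by term, because the number of centres has finite exponential moments. The estimate just given is uniform in the volume and allows us to remove this restriction. It follows that $\Psi_0(T)\to\langle R(T)\rangle$ for $K\to\infty$. This estimate is exponentially large in the opacity, however. We now replace it by one that uses unitarity.

### B. The truncation error

Let $\|R(0)\|=1$ and $\zeta=\varepsilon(1+\vartheta)\le1/3$. Appendix A shows that the solution of (3.1) obeys, for every $K$,
$$
\Big[\int\prod_{i=1}^nd\nu_{z_i}\,\|\Psi_n\|^2\Big]^{1/2}\le e^{\zeta(n+4\chi)}\prod_{i=1}^nG(t,z_i).\tag{4.3}
$$

Take $K'>K$. Let $\tilde\Psi$ solve the adjoint of the width-$K'$ equations backwards in time, starting from a unit vector $R'$ at level $n=0$ and $t=T$. Since (4.2) is symmetric under $B\leftrightarrow B^\dagger$, $\tilde\Psi$ obeys (4.3) with $\tilde G$ in place of $G$.

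Acting on $\Psi$, the two generators differ only by the opening of a $(K+1)$-th centre. Integrating $\partial_t(\tilde\Psi,\Psi)$ therefore gives
$$
\big(R',\Psi_0^{[K']}(T)-\Psi_0^{[K]}(T)\big)=\frac{-i}{K!}\int_0^T\!dt\int d\xi_0\cdots d\xi_K\,\big(\tilde\Psi_{K+1}(\xi_0,\dots,\xi_K),\,w_{\xi_0}\Psi_K(\xi_1,\dots,\xi_K)\big).\tag{4.4}
$$

We apply the Cauchy-Schwarz inequality at fixed $z_0,\dots,z_K$ and use (4.2) and (4.3).

- Each of the $K$ spectator centres gives $\int dz\,G\tilde G\le\eta$.
- The new centre gives $(1+\varepsilon)\int dt\,dz\,g\tilde G=(1+\varepsilon)\chi$.
- The factor $1+\varepsilon$ and the exponentials combine to at most $e^{2\zeta(K+1+4\chi)}$.

For $K\ge1$ we choose
$$
\varepsilon^{-1}=Z\equiv(1+\vartheta)(K+2+4\chi).
$$
Then $\zeta\le1/3$, and the last factor is below ${\rm e}^2$. Letting $K'\to\infty$, we obtain
$$
\big\|\langle R(T)\rangle-\Psi_0^{[K]}(T)\big\|\le{\rm e}^2\,\chi\,\frac{\eta^K}{K!}\,\|R(0)\| .\tag{4.5}
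$$
The derivation uses only (4.2) and the self-adjointness of $H_0$ and $V_\xi$.

### C. The radiation spectrum

The initial data satisfy
$$
\|\Phi\|=\|\bar\Phi\|=\|\boldsymbol\psi_0\|_2\|\beta\|_2,\qquad \|\rho\|\le\|\boldsymbol\psi_0\|_4^2\|\beta\|_2,
$$
where norms in momentum space refer to $\int_{\mathbf k}$. Elementary integration gives
$$
\|\boldsymbol\psi_0\|_2^2\le\frac1{4\pi}\ln\Big(1+\frac{Q^2}{m^2}\Big),\qquad \|\boldsymbol\psi_0\|_4^4\le\frac1{12\pi m^2}.
$$
Undoing the weights in (4.1), we find from (4.5) that the error of $\rho$ is at most $\mathcal E\|\beta\|_2$, where $\mathcal E$ is the right-hand side of (4.6) below.

By transverse homogeneity, this error has the kernel $\hat\beta(\mathbf k-\mathbf k')\,\delta S(\mathbf k,\mathbf k')$, with $\delta S(\mathbf k,\mathbf k)=S-S_K$. Since $\beta$ is arbitrary,
$$
\int_{\mathbf k}|\delta S(\mathbf k,\mathbf k-\mathbf P)|^2\le\mathcal E^2
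$$
for almost every $\mathbf P$. Each diagram is continuous in $(\mathbf k,\mathbf k')$. Their sum converges uniformly, because $\boldsymbol\psi$ and $\boldsymbol\psi_0$ are bounded and the momentum integrals of each centre are bounded through (2.2). Fatou's lemma therefore extends the inequality to $\mathbf P=\mathbf 0$:
$$
\boxed{\;\Big[\int_{\mathbf k}|S-S_K|^2\Big]^{1/2}\le\frac{{\rm e}^2}{m}\Big(c_1Z^2+\|\boldsymbol\psi_0\|_2\,Z+1\Big)\,\chi\,\frac{\eta^K}{K!}\;}\tag{4.6}
$$

This is our main result. It holds for every $N_c$, gluon energy and density profile, and none of $\chi,\eta,\vartheta$ has to be small. At fixed accuracy and fixed $\eta$, the required width grows more slowly than $\ln\chi$.

If the Yukawa centres are compressed longitudinally, $\varphi(\mathbf q,\tau)\to\varphi(\mathbf q,\tau/a)/a$ with $a\to0$, then $\chi$ and $\vartheta$ stay bounded while $\eta=O(a)$. Width one then becomes exact. The colour triviality found in Ref. [4] is the Born case of this limit.

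## V. THE GLUON YIELD: A BOUND INDEPENDENT OF OPACITY

For the yield $Y=\int_{\mathbf k}S$, the opacity can be removed from the bound when the correlations decay exponentially. Consider a Gaussian field in $0<t<L$ with
$$
C_A\langle A^a(t,\mathbf x)A^b(s,\mathbf y)\rangle=\delta^{ab}\,\Gamma(\mathbf x-\mathbf y)\,e^{-|t-s|/\ell},\qquad \lambda^{-1}=2\ell\,\Gamma(\mathbf 0).\tag{5.1}
$$
We assume that $\Gamma(\mathbf x)\ge0$ and that $\int d^2r\,{\rm K}_1(mr)^2[\Gamma(\mathbf 0)-\Gamma(\mathbf r)]$ is finite. The GW kernel $\Gamma\propto\mu r\,{\rm K}_1(\mu r)$ satisfies both conditions without a cut-off. We shall show that $Y_K\ge0$ and
$$
|Y-Y_K|\le\frac{\eta_0^K}{K!}\sqrt{Y^{(in)}\,Y_K},\qquad \eta_0=\Big(1+\frac1{N_c}\Big)\frac\ell\lambda ,\tag{5.2}
$$
where $Y^{(in)}$ is the exact yield for $Q=0$.

We place the quark at $\mathbf y=\mathbf 0$. By (2.5),
$$
\|\mathcal A(L)\|^2=\|\boldsymbol\psi_0\|_2^2+2\,{\rm Re}\int_0^Ldt\,\big(i[A,\boldsymbol\psi],\mathcal A\big),
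$$
so only the hierarchy for $\mathcal A$ is needed. An open gluon line is now labelled by its momentum and colour. Its factor $e^{-|t-s|/\ell}$ amounts to damping level $n$ at the rate $n/\ell$. Thus
$$
\partial_t\Psi=-\Big(ie+i(C+C^\dagger)+\frac{\hat n}\ell\Big)\Psi+J,\qquad
Y_K=\|\boldsymbol\psi_0\|_2^2+2\,{\rm Re}\int_0^Ldt\,(J,\Psi).\tag{5.3}
$$
Here $\Psi(0)=\boldsymbol\psi_0$ lies at level zero, and $J$ is the level-one vector created by $i[A,\boldsymbol\psi]$. The operator $C^\dagger$ opens a line through $X\mapsto T^ae^{i\mathbf q\cdot\mathbf x}X-XT^a$.

At level zero,
$$
CC^\dagger X=2\Gamma(\mathbf 0)X-\frac{2\Gamma(\mathbf x)}{N_c}\,T^aXT^a .
$$
The map $X\mapsto T^aXT^a$ has eigenvalues $N_c-C_R/2\ge-1$, since the largest Casimir in the product of two adjoint representations is $2(N_c+1)$. Hence $C^\dagger$ maps level $n-1$ to level $n$ with norm at most $g_0\sqrt n$, where
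$$
g_0^2=2(1+1/N_c)\,\Gamma(\mathbf 0)=\eta_0/\ell^2 .
$$

Let $y_n^2=\int_0^Ldt\,\|\Psi_n\|^2$, with the Fock norm. Integrating $\partial_t\|\Psi\|^2$ gives
$$
Y_K=\|\Psi(L)\|^2+\frac2\ell\sum_nn\,y_n^2\ \ge\ \frac2\ell\,y_1^2 .
$$
For $n\ge2$, the levels from $n$ upwards are initially empty and are fed only by level $n-1$. Their norm balance gives $n\,y_n^2/\ell\le g_0\sqrt n\,y_ny_{n-1}$. By iteration,
$$
y_n\le\frac{(g_0\ell)^{n-1}}{\sqrt{n!}}\sqrt{\frac{\ell\,Y_K}2}.\tag{5.4}
$$

Let $\tilde\Psi$ solve the adjoint equation at width $K'>K$, with source $J$ and $\tilde\Psi(L)=0$. Then $2\,{\rm Re}\int dt\,(J,\tilde\Psi)=Y^{(in)}_{K'}$, so its norms $\tilde y_n$ obey (5.4) with $Y^{(in)}_{K'}$ in place of $Y_K$. As in (4.4),
$$
|Y_{K'}-Y_K|\le2\Big|\int_0^Ldt\,(\tilde\Psi_{K+1},C^\dagger\Psi_K)\Big|\le2g_0\sqrt{K+1}\;\tilde y_{K+1}\,y_K .
$$
Inserting (5.4) and letting $K'\to\infty$ proves (5.2).

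For an incoming quark, $Y=Y^{(in)}$. Since $|\ln y|\le|y-1|/\sqrt y$, it follows that
$$
\Big|\ln\frac{Y^{(in)}}{Y^{(in)}_K}\Big|\le\frac{\eta_0^K}{K!}.\tag{5.5}
$$
This bound does not depend on $L$, $\omega$ or $m$. It applies equally in the Bethe-Heitler regime and deep in the Landau-Pomeranchuk-Migdal regime. For $N_c=3$ and $\ell/\lambda=0.4$, it is below $0.15$, $0.026$ and $0.0034$ for $K=2$, $3$ and $4$.

## VI. FINITE ENERGY FRACTION: THE TWO-PARTICLE SPECTRUM

We return to the medium (2.1) and consider any splitting $a\to bc$ at fixed $0<x<1$ and parent energy $E$. Let $(\mathbf X,\mathbf P)$ be the centre-of-mass variables and $(\mathbf r,\boldsymbol\kappa)$ the relative ones.

The operator $\psi$ now maps the parent to the pair by attaching the light-cone wave function $\psi(\boldsymbol\kappa)$, with its spin and colour structure. We cut this function off smoothly at the kinematic limit. We assume that $\psi$, $\psi_0$ and the initial wave packet are smooth and rapidly decreasing in momentum space.

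Let $h_a$ and $h_{bc}$ be the light-cone Hamiltonians in the field. In terms of their free parts, the splitting vertex is $h^0_{bc}\psi-\psi h^0_a$. Subtracting the bound field as in (2.5), we find for the density matrix of parent and pair
$$
i\partial_tR=\mathsf HR-R\,\mathsf H^\dagger,\qquad
\mathsf H=\begin{pmatrix}h_a&0\\ \psi A_a-A_{bc}\psi&h_{bc}\end{pmatrix}.\tag{6.1}
$$
This has the form (2.8), so the hierarchy (3.1) applies. The spectrum $\mathcal S(\mathbf p_b,\mathbf p_c)$ is the diagonal of the $bc$ block, summed over spin and colour. For instantaneous Born scattering, the average of (6.1) is the problem solved in Refs. [10,11].

The rescattering terms obey (4.2) with $g$ and $u$ doubled, since two partons scatter. In this section, $\chi,\eta,\vartheta$ and $Z$ refer to the doubled functions.

To control the diagonal, we use the four commuting operators
$$
(\mathcal G_1,\mathcal G_2)=\mathbf X-\frac{t\,\mathbf P}E,\qquad (\mathcal G_3,\mathcal G_4)=\mathbf r-\frac{t\,\boldsymbol\kappa}{x(1-x)E},
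$$
with $\mathcal G_{3,4}=0$ on the parent. They are conserved by the free evolution. For each subset $\alpha\subset\{1,2,3,4\}$, let $R_\alpha=(\prod_{j\in\alpha}\mathcal G_j)R$.

Each $R_\alpha$ obeys (6.1) with additional sources. These are repeated commutators of the $\mathcal G_j$ with the field-dependent part of $\mathsf H$, acting on $R_{\alpha'}$ with $\alpha'\subsetneq\alpha$. A commutator either differentiates the potential, which costs a factor proportional to $\Lambda t$, or replaces $\psi$ by another smooth and rapidly decreasing function. The sources and the splitting vertices therefore obey (4.2) up to constant factors. Let $c_3\ge1$ bound the sum of these factors. It is independent of $n(z)$ and grows at most polynomially with $T$.

We assign to each block of $R_\alpha$ a grade, equal to $|\alpha|$ plus the number of its $bc$ indices. The grade is at most 6, and every source or splitting vertex raises it. If we weight grade $j$ by $(\varepsilon/c_3)^j$, the enlarged system has the form $w=V+\varepsilon B$ and satisfies (4.2). Equation (4.5) then bounds the Hilbert-Schmidt error of every $R_\alpha$ by a constant times $Z^6\chi\eta^K/K!$.

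After removal of the free phases, which cancel on the diagonal, the $\mathcal G_j$ are derivatives with respect to the four left momenta of the kernel $\delta\rho(p,p')$. The one-dimensional Sobolev inequality in each of these momenta gives
$$
|\delta\rho(p',p')|^2\le{\rm const}\sum_\alpha\int d^4p\,|\partial_p^\alpha\,\delta\rho(p,p')|^2 .
$$
Integrating over $p'$, we obtain
$$
\Big[\int_{\mathbf p_b}\int_{\mathbf p_c}|\mathcal S-\mathcal S_K|^2\Big]^{1/2}\le C_*\,Z^6\,\chi\,\frac{\eta^K}{K!}.\tag{6.2}
$$
The constant $C_*$ is independent of $K$ and of the density, and grows at most polynomially with $T$. No large-$N_c$ or harmonic approximation has been made.

## VII. CONCLUSION

We have extended the all-order opacity result of Ref. [4], and its finite-$x$ successors, to scattering centres of arbitrary range, strength and overlap. The BDMPS-Zakharov spectrum is the instantaneous Born limit of the first, colour-trivial level of the hierarchy (3.1). Higher levels converge factorially to the exact spectrum of the model, with the bounds (4.6), (5.2) and (6.2).

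These results concern a classical field built by linear superposition, in the small-angle approximation and at lowest order in the emission vertex. In a thermal plasma, non-linear interactions among the medium fields contribute at the same order as (3.7) [15], and they are not included here. The bounds on the spectra are mean-square bounds, and they require $m>0$ and finite kinematic limits.

We have not solved the hierarchy numerically. Each additional level adds the variables of one centre, so the cost grows quickly with $K$. For the medium (5.1) with $\ell/\lambda\simeq0.4$, Eq. (5.5) shows that width three already determines the yield off an incoming quark to better than 3%.

## APPENDIX A: PROOF OF THE ESTIMATE (4.3)

Fix $\xi_1,\dots,\xi_n$. We regard the functions $\Psi_{n+j}(\xi_1,\dots,\xi_n,\,\cdot\,)$, with $0\le j\le K-n$, as one Fock vector $\Theta$ of width $K-n$. Separating the fixed centres in the sums of (3.1) gives the pull-through formula
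$$
i\partial_t\Theta=\Big(H_0+\mathbf V+\varepsilon\mathbf B+\sum_{i=1}^nw_{\xi_i}\Big)\Theta+\sum_{i=1}^nw_{\xi_i}\,\Pi\,\Theta^{(i)} .\tag{A1}
$$
Here $\mathbf V+\varepsilon\mathbf B$ is the interaction in (3.1) at width $K-n$, and $\Pi$ discards the top level of the vector on which it acts.

The operators $H_0$, $\mathbf V$ and $V_{\xi_i}$ do not change the norm. Let $\Theta_\xi$ be the vector with $\xi$ as an additional fixed centre. Then
$$
(\Theta,\mathbf B\Theta)=\int d\xi\,\big[(\Theta_\xi,B_\xi\Pi\Theta)+(B_\xi^\dagger\Pi\Theta,\Theta_\xi)+(\Theta_\xi,B_\xi\Theta_\xi)\big].
$$
Define $h_n(t;z_1,\dots,z_n)^2=\int\prod_id\nu_{z_i}\|\Theta\|^2$, with $h_{K+1}=0$. The left-hand side of (4.3) is at most $h_n$. From (4.2) and the Cauchy-Schwarz inequality,
$$
\tfrac12\partial_th_n^2\le\sum_i\big[(1+\varepsilon)g_ih_nh_{n-1}^{(i)}+\varepsilon u_ih_n^2\big]+\varepsilon\int dz\,\big[2g\,h_nh_{n+1}+u\,h_{n+1}^2\big].\tag{A2}
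$$
A subscript $i$ denotes evaluation at $z_i$.

We compare $h_n$ with $M\prod_iD_i$, where
$$
\partial_tD=(1+\varepsilon)g+\varepsilon uD,\qquad \partial_t\ln M=\varepsilon\int dz\,(2gD+uD^2).
$$
The initial values are $M(0)=1$ and $D(0,z)=\delta\,G(T,z)$ with $\delta>0$. Positions with $G(T,z)=0$ do not contribute. Let $X_n=h_n^2/(M\prod_iD_i)^2$. Applying $2ab\le a^2+b^2$ to (A2) gives
$$
\partial_tX_n\le(1+\varepsilon)\sum_i\frac{g_i}{D_i}\big(X_{n-1}^{(i)}-X_n\big)+2\varepsilon\int dz\,(gD+uD^2)\,(X_{n+1}-X_n).\tag{A3}
$$

Initially $X_n\le1$. The diagram estimate of Section IV A shows that the $X_n$ are bounded, because each open centre supplies a factor $G\le D$. Define
$$
d(t)=\sup_{n,z_i}(X_n-1)_+,\qquad b(t)=2\varepsilon\int dz\,(gD+uD^2),\qquad I(t)=\int_0^tb(t')\,d(t')\,dt' .
$$

Suppose that $X_{n-1}\le1+I$. Wherever $X_n>1+I$, the first term of (A3) is not positive and the second is at most $\partial_tI$. Hence $X_n\le1+I$. The induction starts at $n=0$, where the first term is absent. We conclude that $d\le I$, and Gronwall's inequality gives $d=0$.

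Thus $h_n\le M\prod_iD_i$. In the limit $\delta\to0$,
$$
D\le(1+\varepsilon)e^{\varepsilon\vartheta}G\le e^\zeta G,\qquad
\ln M\le2\varepsilon\chi\,(e^\zeta+\vartheta e^{2\zeta})\le4\zeta\chi ,
$$
where we used $e^{2/3}<2$. This proves (4.3).

## APPENDIX B: BOUNDS ON THE VERTICES

By (2.2), the adjoint potential satisfies
$$
\int d\nu_z\,v_\xi^2=g^2/4,\qquad \|v_\xi\|\le u/2 .
$$
The triangle inequality then gives (4.2) for $V_\xi=[v_\xi,\,\cdot\,]$.

**First emission vertex, $\beta\mapsto(\Phi,\bar\Phi)$.** The kernel of $[v_\xi,\boldsymbol\psi]$ is $[v_\xi(\mathbf x)-v_\xi(\mathbf y)]\,\tilde{\boldsymbol\psi}(\mathbf r)$, with $\mathbf r=\mathbf x-\mathbf y$ and $|\tilde{\boldsymbol\psi}|=m\,{\rm K}_1(mr)/2\pi$. Since $|e^{i\mathbf q\cdot\mathbf r}-1|\le\min(2,\Lambda r)$,
$$
\int d\nu_z\,{\rm tr}\,[v_\xi(\mathbf x)-v_\xi(\mathbf y)]^2\le g^2\min(1,\Lambda^2r^2/4).
$$
For a single $\xi$, the same inequality holds with $u$ in place of $g$. Integrating over $\mathbf r$ and adding the two components gives the bounds $c_1g$ and $c_1u$. For the adjoint map, the Cauchy-Schwarz inequality at fixed quark position leads to the same integral.

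**Second emission vertex, $(\Phi,\bar\Phi)\mapsto\rho$.** We have $\sup|\boldsymbol\psi|=1/2m$. Left or right multiplication by $[v_\xi,\boldsymbol\psi]$, or by its adjoint, therefore has the bounds $g/2m$ and $u/2m$. Combining the two components costs a factor $\sqrt2$, which gives $c_2g$ and $c_2u$.

The two vertices have orthogonal domains and orthogonal ranges. With the weights (4.1), Eq. (4.2) follows for $B$ and $B^\dagger$.

## APPENDIX C: YUKAWA CENTRES

For $a_0=\gamma/(\mathbf q^2+\mu^2)$, we have
$$
\varphi(\mathbf q,\tau)=\frac{\gamma\,e^{-\mu_q|\tau|}}{2\mu_q},\qquad \mu_q^2=\mathbf q^2+\mu^2,\qquad \frac1\lambda\equiv\frac{C_An\gamma^2}{4\pi\mu^2}.
$$
Equation (2.2) gives
$$
g^2\le\frac{2\mu^2}\lambda\,{\rm E}_1(2\mu|t-z|),\qquad \vartheta\le\frac{\bar c\,\gamma}{2\pi}\ln\Big(1+\frac{\Lambda^2}{\mu^2}\Big),
$$
where ${\rm E}_1$ is the exponential integral. We replace $g$ by this upper bound and define $I_p=\int_0^\infty ds\,s^p\,{\rm E}_1(s)^{1/2}$. Then
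$$
\chi\le I_0^2\,\frac L\lambda,\qquad
\eta\le\frac12\int d\tau\,d\tau'\,|\tau-\tau'|\,g(\tau)g(\tau')\le\frac{I_0I_1}{\mu\lambda}.
$$
Finally, we use the Cauchy-Schwarz inequality with the weight $e^{as}$, together with $\int_0^\infty e^{as}{\rm E}_1(s)\,ds=-\ln(1-a)/a$. The choice $a=0.7$ gives $I_0^2<2.46$, and $a=0.9$ gives $I_1^2<7.03$. This proves (2.4).
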